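\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\Sch{{\mathcal S}}
\def\d{{\partial}}
\def\cJ{{\mathcal J}}
\def\cN{{\mathcal N}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\title[Supercritical wave packets through an avoided crossing]{A Landau--Zener law for supercritical nonlinear wave packets}
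\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider two one-dimensional semi-classical Schr\"odinger equations, coupled by a potential with an avoided crossing and by a defocusing cubic nonlinearity of size $\eps^\alpha$. The transition between the modes was known for coherent states at the critical exponent $\alpha=3/2$, shortly after the crossing. We compute it for every $\alpha>1/2$, for times of order one, and for general data of bounded energy concentrated at a point. The transferred mass is the Landau--Zener probability averaged over a nonlinear spectral measure of the data. For coherent states this gives the linear formula, and the exponent $1/2$ is optimal. For narrower packets it gives an explicit formula which depends nonlinearly on the profile. The proof uses no approximate solution: it rests on local conservation laws attached to a Riccati equation.
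\end{abstract}
\maketitle

\section{Introduction}

A wave packet which passes through a narrow gap between two energy levels leaves part of its mass on each of them. For linear Schr\"odinger systems the proportions are given by the Landau--Zener formula \cite{Zener}. This was proved for coherent states by Hagedorn and Joye \cite{HJ}. For conical crossings, see \cite{FG} for Wigner measures and \cite{FGH,Curely} for wave packets.

In two-component Bose--Einstein condensates the modes are also coupled by a nonlinearity, and one wants to know when and how it changes these proportions. Away from crossings, adiabatic theorems for nonlinear coherent states are proved in \cite{CF2,Hari1}. The passage through an avoided crossing was studied by Hari \cite{Hari}. For a nonlinearity of critical size with a small coefficient, that paper describes the wave function until a time $\eps^{1/2-\gamma}$, $\gamma<1/6$, after the crossing, and finds the linear transition probability. Nonlinear transition laws are known for two-level ordinary differential equations \cite{WuNiu,CF3}, but the nonlinearity of \cite{Hari} is too weak to modify the probability.

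The purpose of this paper is to treat the same system with much stronger nonlinearities. We show that, for coherent states, the linear formula survives for a full power of $\eps$ beyond the critical size, and no further. It is a special case of a general law, which is nonlinear in the data. To our knowledge, no transition law was known for this system in a supercritical regime.

\subsection{Framework}
We study, as $\eps\to0$, the solution $\psi^\eps(t,x)\in\C^2$ of
\begin{equation}\label{NLS}
i\eps\d_t\psi^\eps+\frac{\eps^2}{2}\d_x^2\psi^\eps-V_\delta(x)\psi^\eps=g|\psi^\eps|^2\psi^\eps,\qquad \psi^\eps(0)=\psi_0^\eps\in\Sch(\R),
\end{equation}
where $c,\kappa,\alpha>0$ are fixed and
$$V_\delta(x)=\begin{pmatrix}x&\delta\\ \delta&-x\end{pmatrix},\qquad \delta=c\sqrt\eps,\qquad g=\kappa\eps^\alpha .$$
The eigenvalues of $V_\delta$ are $\pm\sqrt{x^2+\delta^2}$. We denote by $\Pi^\pm_\delta(x)$ the eigenprojectors and by $\chi^+_\delta(x)$ the unit ``$+$'' eigenvector with positive entries. We set
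$$\psi^\eps_\pm=\Pi^\pm_\delta\psi^\eps,\qquad P=-i\eps\d_x,\qquad \sigma=\d_xV_\delta=\mathrm{diag}(1,-1).$$
A star denotes the conjugate transpose and $\|\cdot\|_p$ is the norm of $L^p(\R)$. The superscript $\eps$ is often omitted.

The envelope of a coherent state solves an equation with coupling constant $\kappa\eps^{\alpha-3/2}$, see \cite{CF1}. The exponent $\alpha=3/2$ of \cite{Hari} is therefore critical. For $\alpha<3/2$ the envelope equation is itself a singular limit, and the usual Gronwall argument loses the exponential of a negative power of $\eps$.

\subsection{Classical trajectories}
We fix $x_0<0$. When $\delta=0$, the ``$+$'' trajectory which leaves $x_0$ with momentum $k\in\R$ is $x_0+kt+t^2/2$, until it reaches the crossing point $x=0$. It arrives there with speed $v(k)$ at time $\tau(k)$, where
$$v(k)=\sqrt{k^2+2|x_0|},\qquad \tau(k)=v(k)-k .$$
The function $\tau$ is decreasing, and we set $T_0=\tau(0)=\sqrt{2|x_0|}$. The time of arrival determines the speed:
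\begin{equation}\label{u}
v(k)=u(\tau(k)),\qquad u(t)=\frac{|x_0|}{t}+\frac t2 .
\end{equation}
The trajectory comes back to $x=0$ at time $\tau(k)+2v(k)$.

\subsection{Initial data and rapidities}
We normalize $\|\psi^\eps_0\|_2=1$ and assume that the data have bounded energy, concentrate at $x_0$ and are polarized on the ``$+$'' mode:
\begin{align}
&\|x\psi_0^\eps\|_2+\|P\psi_0^\eps\|_2+g\|\psi_0^\eps\|_4^4\le C,\label{A1}\\
&\|\psi_0^\eps\|_{L^2(|x-x_0|>\eta)}=\cO(\eps)\quad\text{for every }\eta>0,\label{A2}\\
&\|\Pi^-_\delta\psi^\eps_0\|_2\to0 .\label{A3}
\end{align}
For $\psi\in\Sch(\R)$ and $\zeta\in\C\setminus\R$, consider the Riccati equation
\begin{equation}\label{Ric}
(P-\zeta-g\,\psi^*m)\,m=\psi .
\end{equation}
By Lemma \ref{lem:Ric}, it has a unique Schwartz solution $m(\cdot,\zeta)$ with values in $\C^2$, and the following definition makes sense.

\begin{definition}\label{def:mu}
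The \textbf{rapidity distribution} of $\psi=\psi^\eps_0$ is the positive measure $\mu^\eps$, of mass at most one, such that
$$\int_\R\psi^*m(x,\zeta)\,dx=\int_\R\frac{d\mu^\eps(k)}{k-\zeta},\qquad\IM\zeta>0.$$
\end{definition}

For $g=0$ this is the momentum distribution. We assume that $\mu^\eps$ converges vaguely to a measure $\mu$, which is always true along a subsequence. We shall see that $\mu$ is a probability measure. The first return time is
$$T_1=\min_{k\in\supp\mu}\big(\tau(k)+2v(k)\big)\ge4\sqrt{|x_0|}>T_0 .$$
The main examples are the wave packets
\begin{equation}\label{data}
\psi_0^\eps(x)=\eps^{-\beta/2}a\Big(\frac{x-x_0}{\eps^\beta}\Big)e^{i\xi_0x/\eps}\chi_\delta^+(x),\qquad a\in\Sch(\R),\quad\|a\|_2=1 .
\end{equation}
Coherent states correspond to $\beta=1/2$.

\begin{proposition}\label{prop:mu}
Let $0<\beta<1$ and $\beta\le\alpha$. The data \eqref{data} satisfy all the above assumptions. If $\beta<\alpha$, then $\mu$ is the Dirac mass at $\xi_0$. If $\beta=\alpha$, then
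$$\frac{d\mu}{dk}=\frac1{2\pi\kappa}\int_\R\Big(4\kappa|a(Y)|^2-(k-\xi_0)^2\Big)_+^{1/2}dY .$$
\end{proposition}

\subsection{Main result}

\begin{theorem}[Main Theorem]\label{main}
Let $\alpha>1/2$ and $\kappa,c>0$. Assume \eqref{A1}--\eqref{A3} and $\mu^\eps\to\mu$.

$(1)$ If $0<t<T_0$ and $\mu(\{\tau=t\})=0$, then
$$\lim_{\eps\to0}\|\psi_-^\eps(t)\|_2^2=\int_{\{\tau(k)<t\}}e^{-\pi c^2/v(k)}\,d\mu(k).$$

$(2)$ If $\supp\mu\subset\,]0,\infty[$, then for $T_0\le t<T_1$,
$$\lim_{\eps\to0}\|\psi_-^\eps(t)\|_2^2=\int_\R e^{-\pi c^2/v(k)}\,d\mu(k).$$
\end{theorem}

The rest of the mass is on the ``$+$'' mode. Proposition \ref{prop:mu} gives two consequences.

\begin{corollary}[Coherent states]\label{cor1}
Take the data \eqref{data} with $\beta=1/2$ and $\xi_0>0$. For every $\alpha>1/2$ and every $\kappa>0$,
$$\lim_{\eps\to0}\|\psi^\eps_-(t)\|_2^2=\begin{cases}0&\text{if }0\le t<\tau(\xi_0),\\ e^{-\pi c^2/v(\xi_0)}&\text{if }\tau(\xi_0)<t<\tau(\xi_0)+2v(\xi_0).\end{cases}$$
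\end{corollary}

\begin{corollary}[A nonlinear transition formula]\label{cor2}
Take the data \eqref{data} with $1/2<\alpha=\beta<1$ and $\xi_0>2\sqrt\kappa\,\|a\|_\infty$. For $T_0\le t<T_1$,
$$\lim_{\eps\to0}\|\psi^\eps_-(t)\|_2^2=\frac1{2\pi\kappa}\iint e^{-\pi c^2/v(k)}\Big(4\kappa|a(Y)|^2-(k-\xi_0)^2\Big)_+^{1/2}dY\,dk .$$
\end{corollary}

In both corollaries the Wigner measure of the data is the Dirac mass at $(x_0,\xi_0)$, so it does not determine the transition. With $p(k)=e^{-\pi c^2/v(k)}$, the last limit equals $p(\xi_0)+\frac\kappa2p''(\xi_0)\|a\|_4^4+\cO(\kappa^2)$ for small $\kappa$. The nonlinearity acts by turning interaction energy into a spread of velocities before the packet reaches the crossing.

\begin{remark}
Corollary \ref{cor1} is false for $\alpha=1/2$. Indeed, Proposition \ref{prop:mu} and Theorem \ref{thm:outer} below remain valid there. They show that, for $t$ slightly larger than $\tau(\xi_0)$, almost half of the mass is still in $x<0$ on the ``$+$'' mode. This contradicts the conclusion as soon as $p(\xi_0)>1/2$. We do not know whether Theorem \ref{main} itself holds at $\alpha=1/2$. Note also that, unlike \cite{Hari}, we describe the populations and not the wave function, and that we need $\kappa>0$.
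\end{remark}

Several ingredients come from earlier work. Without potential, \eqref{NLS} is the integrable Manakov system \cite{ZS,Manakov}, and \eqref{Ric} is the Riccati form of its spectral problem. Integrability was applied to the scalar semi-classical limit in \cite{JLM}. Conserved quantities with a complex spectral parameter are used for a priori estimates in \cite{KT,KVZ}, and their local form in \cite{HKV}. It is known in physics that a freely expanding one-dimensional Bose gas converts rapidities into velocities \cite{CGK}, and the semicircle law goes back to \cite{LL}. The use of a second scale $\sqrt\eps$ for Wigner measures at a crossing comes from \cite{FG}. The main new tool is Proposition \ref{prop:transport}, a microlocal propagation estimate for large solutions in the presence of the matrix potential.

\subsection{Organization of the paper}
Section 2 states the intermediate results. Section 3 contains the a priori estimates and the study of \eqref{Ric}. Sections 4 and 5 deal with the adiabatic region and with the crossing region. Theorem \ref{main} is proved in Section 6.

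\section{Sketch of proof of the main theorem}

We work on a bounded interval $[0,T]$, and constants may depend on $T$. The limits in Theorem \ref{main} depend only on $\mu$, so we may extract subsequences freely. Nonlinear errors are measured by
$$\omega(t)=g\|\psi(t)\|_6^3,\qquad\text{which satisfies}\quad\int_0^T\omega^2\,dt\le Cg$$
by Lemma \ref{lem:apriori}.

\subsection{Transport away from the crossing point}
Let $\mathcal B$ be the class of real smooth functions $b(t,x,\xi)$ on $[0,T]\times\R^2$ which are bounded with all their derivatives and vanish for large $|\xi|$. We use the left quantization $\Op(b)=b(t,x,P)$, which is bounded on every $L^p$ uniformly in $\eps$. We set
$$A_b(t)=\int\psi^*\Op(b)\psi\,dx,\qquad \cD b=\d_tb+\xi\d_xb-\sigma\d_\xi b .$$
The symbol $\cD b$ is a diagonal matrix. Differentiating $A_b$ produces the nonlinear force $g\d_x|\psi|^2$, on which we have no useful bound. A small modification of $A_b$ removes it.

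\begin{proposition}\label{prop:transport}
Let $\alpha>0$ and $b,b'\in\mathcal B$, with $b'=1$ near $\supp b$. There is a $\mathcal C^1$ function $Q_b(t)$ such that, on $[0,T]$,
$$|Q_b-A_b|+\Big|\frac{dQ_b}{dt}-A_{\cD b}\Big|\le C\big(\eps+\omega^2+\omega\|\Op(b')\psi\|_2\big).$$
If $b(0,x,\xi)=0$ for $x$ near $x_0$, then $Q_b(0)=\cO(\eps)$.
\end{proposition}

This determines the motion until each part of the packet meets the crossing.

\begin{theorem}\label{thm:outer}
Let $\alpha>0$. Then $\mu$ is a probability measure. Let $T<T_1$. Along a subsequence, there is a probability measure on $\mathcal C^{1,1}$ paths $X:[0,T]\to\R$ with the following properties.
\begin{enumerate}
\item The scalar Wigner measure of $\psi^\eps$ is $f(t)\,dt$, where $f(t)$ is the law of $(X(t),\dot X(t))$. For every $t$, $|\psi^\eps(t)|^2dx$ converges narrowly to the law of $X(t)$.
\item The law of $k=\dot X(0)$ is $\mu$. Almost surely $|\ddot X|\le1$, and $X(t)=x_0+kt+t^2/2$ for $t\le\tau(k)$.
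\item $\|\psi_-^\eps(t)\|_{L^2(x<-\eta)}\to0$ for all $t\le T$ and $\eta>0$.
\end{enumerate}
\end{theorem}

After its arrival at the crossing, a path satisfies
\begin{equation}\label{after}
X(t)\ge(t-\tau(k))\Big(v(k)-\frac{t-\tau(k)}2\Big)>0,\qquad\tau(k)<t\le T .
\end{equation}
Hence the restriction of $f(t)\,dt$ to $x\le0$ is carried by
$$\Lambda=\{(t,x,\xi):\ x=x_0+t\xi-t^2/2\}.$$

\subsection{Through the crossing point}
The transition takes place in a layer of width $h=\sqrt\eps$. A mass of order $h$ at rest in this layer would be invisible in Theorem \ref{thm:outer}, although its density would be of order one. We have to exclude it.

\begin{proposition}\label{prop:slow}
Let $\alpha>1/2$ and $T<T_0$. There is $\chi\in\mathcal C_c^\infty(\R)$, equal to $1$ near $0$, such that
$$\int_0^T\|\chi(x)\chi(P)\psi\|_2^2\,dt=o(h).$$
\end{proposition}

The matrix density and the matrix current are
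$$\cN=\psi\psi^*,\qquad\cJ=\tfrac12\big((P\psi)\psi^*+\psi(P\psi)^*\big).$$
We put $z=x/h$ and $\cJ^\eps(t,z)=\cJ(t,hz)$. Then $V_\delta(x)=hH(z)$, and we define the unitary matrices $U_t(z)$ by
$$H(z)=\begin{pmatrix}z&c\\c&-z\end{pmatrix},\qquad iu(t)\d_zU_t=H(z)U_t,\qquad U_t(0)=I.$$

\begin{theorem}\label{thm:inner}
Let $\alpha>1/2$ and $T<T_0$. There are $\eta,C>0$ such that
\begin{equation}\label{Jbound}
\int_0^T\!\!\int_{z_0}^{z_0+1}|\cJ^\eps|\,dz\,dt\le C\qquad\text{for }|z_0|\le\eta/h .
\end{equation}
Along a subsequence, there are a finite positive measure $j$ on $]0,T[$ and a Borel family of matrices $\Theta(s)\ge0$ of trace one such that
$$\int_0^t\!\!\int\tr(B\cJ^\eps)\,dz\,ds\longrightarrow\int_{]0,t[}\int\tr\big(B(z)U_s(z)\Theta(s)U_s(z)^*\big)\,dz\,dj(s)$$
for every continuous compactly supported matrix $B(z)$ and every $t\in\,]0,T[$ with $j(\{t\})=0$.
\end{theorem}

Let $\Pi^-(z)=\Pi^-_\delta(hz)$ be the projector on the negative eigenspace of $H(z)$. We conclude with the classical formula, see \cite{Zener} and \cite[Appendix]{FG}.

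\begin{theorem}[Landau--Zener]\label{LZ}
Let $u>0$ and $iu\phi'=H(z)\phi$. Then $|\Pi^-(z)\phi(z)|^2$ has limits as $z\to\pm\infty$. If the limit at $-\infty$ is zero, the limit at $+\infty$ is $e^{-\pi c^2/u}|\phi(0)|^2$.
\end{theorem}

\section{Properties of the Riccati function}

\subsection{Preliminary results}
For fixed $\eps$, the group generated by $P^2/2+x\sigma$ is explicit and preserves $H^1$ and $\Sch$. The standard $H^1$ theory and the bound \eqref{energy} below give a global solution $\psi\in\mathcal C^\infty(\R;\Sch)$. With $\rho=|\psi|^2$ and $J=\tr\cJ$, it satisfies
\begin{align}
&\d_t\cN+\d_x\cJ=(i\eps)^{-1}[V_\delta,\cN],\label{spin}\\
&\d_tJ+\d_x\Big(|P\psi|^2+\frac g2\rho^2-\frac{\eps^2}4\d_x^2\rho\Big)=-\psi^*\sigma\psi .\label{mom}
\end{align}
The nonlinear potential is scalar, so it does not appear in \eqref{spin}. If $B(x)$ is a smooth Hermitian matrix, bounded with its derivative and commuting with $V_\delta(x)$, then
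\begin{equation}\label{transfer}
\frac d{dt}\int\psi^*B\psi\,dx=\int\tr(B'\cJ)\,dx .
\end{equation}

\begin{lemma}\label{lem:apriori}
On $[0,T]$ we have $\|\psi\|_2=1$ and
\begin{align}
&\|x\psi\|_2+\|P\psi\|_2\le C,\label{energy}\\
&\int_0^T\omega^2\,dt\le Cg,\label{mor}\\
&\sup_{x_1\in\R}\ \frac1h\int_0^T\!\!\int_{|x-x_1|\le h}|P\psi|^2\,dx\,dt\le C .\label{smooth}
\end{align}
\end{lemma}

\begin{proof}
The mass and the energy $\int(\frac12|P\psi|^2+\psi^*V_\delta\psi+\frac g2\rho^2)\,dx$ are conserved. Thus $\|P\psi\|_2^2\le C(1+\|x\psi\|_2)$ by \eqref{A1}. Since $\frac d{dt}\|x\psi\|_2\le\|P\psi\|_2$, we get \eqref{energy}.

Estimate \eqref{mor} is the interaction Morawetz inequality of \cite{PV,CGT}. Let $M=\int_{-\infty}^x\rho$. Then $\d_tM=-J$, and \eqref{mom} gives
$$\frac d{dt}\int MJ\,dx=\int\Big(\rho|P\psi|^2-J^2+\frac g2\rho^3+\frac{\eps^2}4(\d_x\rho)^2-M\psi^*\sigma\psi\Big)dx .$$
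As $J^2\le\rho|P\psi|^2$ and $0\le M\le1$, this yields $g\iint\rho^3\le C$.

For \eqref{smooth}, integrate \eqref{mom} against $\phi=\arctan((x-x_1)/h)$. This function is bounded and increasing, $\phi'\ge1/(2h)$ for $|x-x_1|\le h$, and $\eps^2\phi'''=\cO(h)$.
\end{proof}

\subsection{Control of $m$}
We write $y=|\IM\zeta|$ and $G=G_\zeta=(P-\zeta)^{-1}$. The norm of $G$ on $L^p$ is at most $1/y$. We set $R=\psi^*m$ and denote by
$$\cL r=(P-\zeta-gR)r-g(\psi^*r)m$$
the linearization of \eqref{Ric}. The point of the next lemma is that its bounds require no smallness of $\psi$.

\begin{lemma}\label{lem:Ric}
Let $\psi\in\Sch(\R)$ and $\zeta\notin\R$. Equation \eqref{Ric} has a unique solution $m\in\Sch$. It is smooth in $\psi$ and holomorphic in $\zeta$. The operator $\cL$ is invertible on $\Sch$, and $r=\cL^{-1}\sigma m$ satisfies, together with $m$,
\begin{equation}\label{mr}
\|m\|_p\le y^{-1}\|\psi\|_p,\qquad\|r\|_p\le y^{-2}\|\psi\|_p,\qquad 2\le p\le\infty .
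\end{equation}
Moreover $\IM\int R\,dx\ge0$ if $\IM\zeta>0$.
\end{lemma}

In particular $\int R\,dx$ is a Herglotz function bounded by $\|\psi\|_2^2/y$. This justifies Definition \ref{def:mu}.

\begin{proof}
The change $(x,\zeta,m)\mapsto(-x,-\zeta,-m)$ reduces us to $\IM\zeta>0$. In this proof a prime denotes $\eps\d_x$. We have
$$GF(x)=\frac i\eps\int_{-\infty}^xe^{i\zeta(x-x_1)/\eps}F(x_1)\,dx_1 .$$
Let $K$ be the operator whose kernel is the modulus of this one. Its norm on $L^p$ is $1/y$.

Near $-\infty$, the equation $m=G(\psi+g(\psi^*m)m)$ has a unique small solution by contraction, with the stated dependence on the parameters. It solves $m'=i\psi+i(\zeta+gR)m$. With $w=1-g|m|^2$, this gives
\begin{equation}\label{modm}
(|m|^2)'=2w\IM R-2y|m|^2 .
\end{equation}
Hence $w$ stays positive, the solution is global, and $|m|'\le w|\psi|-y|m|$ almost everywhere. So $|m|\le K|\psi|$ and $m\in\Sch$. Dividing \eqref{modm} by $w$ and integrating, we find $\IM\int R=y\int|m|^2/w\ge0$.

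Next multiply the inequality for $|m|'$ by $|m|^{p-1}/w^p$, with $p<\infty$. The left-hand side becomes an exact derivative, so H\"older's inequality gives
\begin{equation}\label{moverw}
\|m/w\|_p\le y^{-1}\|\psi\|_p .
\end{equation}
The case $p=\infty$ follows by passing to the limit.

The equation $\cL r=F$ reads $r'=i(\zeta+gR)r+ig(\psi^*r)m+iF$. We measure $r$ in the Bergman metric of the ball $g|m|^2<1$:
$$|r|_m^2=\frac{|r|^2}w+\frac{g|s|^2}{w^2},\qquad s=m^*r,\qquad\text{so that}\quad|r|\le|r|_m\le\frac{|r|}w .$$
Omitting the terms which contain $y$ or $F$, we have
\begin{gather*}
w'=-2g(\IM R)w,\qquad s'=-2g(\IM R)s-iw\,\psi^*r,\\
(|r|^2)'=-2g(\IM R)|r|^2+2g\RE(i\bar s\,\psi^*r).
\end{gather*}
These contributions to $(|r|_m^2)'$ cancel. The terms $-ym$ in $m'$ and $-yr$ in $r'$ contribute at most $-2y|r|_m^2$. Therefore
$$|r|_m'\le-y|r|_m+|F|/w .$$
It follows that no nonzero homogeneous solution is bounded at $-\infty$, and that Duhamel's formula gives a Schwartz solution with $|r|\le K(|F|/w)$. Taking $F=\sigma m$ and using \eqref{moverw} completes the proof.
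\end{proof}

\subsection{A local conservation law}
From now on $m$, $r$ and $R$ are associated with the solution $\psi(t)$, and $S=\psi^*r$.

\begin{lemma}\label{lem:law}
Let $\Phi=\rho+\zeta R+\frac g2R^2-\frac12PR$. Then
\begin{equation}\label{law}
\d_tR+\d_x\Phi=S .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cH=i\eps\d_t-\frac12P^2-V_\delta-g\rho$, so that $\cH\psi=0$, and set $e=\cH m+g(PR)m$. We have $\psi^*Pm=\rho+\zeta R+gR^2$ by \eqref{Ric}, and $(P\psi)^*m=\psi^*Pm-PR$. Hence
\begin{equation}\label{dtR}
i\eps\d_tR=\tfrac12P\big(\psi^*Pm+(P\psi)^*m\big)-gR\,PR+\psi^*e=P\Phi+\psi^*e .
\end{equation}
We now apply $\cH$ to \eqref{Ric}, using
$$[\cH,P]=-i\eps\sigma+g(P\rho),\qquad[\cH,R]m=\big(i\eps\d_tR-\tfrac12P^2R\big)m-(PR)Pm .$$
Substituting \eqref{dtR} and $Pm=\psi+(\zeta+gR)m$, we obtain
$$0=\cL e-i\eps\sigma m+g\Big(P\rho+(\zeta+gR)PR-\tfrac12P^2R-P\Phi\Big)m .$$
The bracket vanishes by definition of $\Phi$. Thus $e=i\eps r$, and \eqref{dtR} is \eqref{law}.
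\end{proof}

\subsection{Rapidities of a wave packet}
\begin{proof}[Proof of Proposition \ref{prop:mu}]
Conditions \eqref{A1}--\eqref{A3} follow from $|\d_x\chi_\delta^+|\le C/\delta$ and the decay of $a$. Let $\lambda_\eps=\kappa\eps^{\alpha-\beta}$, with limit $\lambda\in\{0,\kappa\}$. Write $Y=(x-x_0)/\eps^\beta$ and
$$\psi_0^\eps=\eps^{-\beta/2}e^{i\xi_0x/\eps}a_\eps(Y),\qquad m=\eps^{-\beta/2}e^{i\xi_0x/\eps}n_\eps(Y).$$
Then $a_\eps\to a_0=(0,a)$ in $L^2$, $\|n_\eps\|_\infty\le\|a\|_\infty/y$, and
$$n_\eps=(-i\eps^{1-\beta}\d_Y+\xi_0-\zeta)^{-1}\big(a_\eps+\lambda_\eps(a_\eps^*n_\eps)n_\eps\big).$$
For $\IM\zeta>0$, let $R_0(Y)$ be the Stieltjes transform of the semicircle law of mass $|a(Y)|^2$, center $\xi_0$ and radius $2\sqrt\lambda\,|a(Y)|$. This law is a Dirac mass if $\lambda=0$. We have $\IM R_0\ge0$ and $(\xi_0-\zeta-\lambda R_0)R_0=|a|^2$. So $n_0=a_0/(\xi_0-\zeta-\lambda R_0)$ satisfies $|n_0|\le|a|/y$, $a_0^*n_0=R_0$ and
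$$n_0=(\xi_0-\zeta)^{-1}\big(a_0+\lambda(a_0^*n_0)n_0\big).$$
The resolvents converge strongly on $L^2$, whence
$$\|n_\eps-n_0\|_2\le o(1)+2\kappa\|a\|_\infty^2y^{-2}\|n_\eps-n_0\|_2 .$$
For large $y$ we deduce $\int R\,dx=\int a_\eps^*n_\eps\,dY\to\int R_0\,dY$. This identifies the vague limit of $\mu^\eps$.
\end{proof}

\section{Convergence in the adiabatic region}

\subsection{Nonlinear observables}
Fix $\chi_0\in\mathcal C_c^\infty(]-1,1[)$ equal to $1$ near $0$. For $b\in\mathcal B$ we use the almost analytic extension
$$\tilde b(t,x,\zeta)=\chi_0(\IM\zeta)\sum_{l=0}^{10}\frac{(i\IM\zeta)^l}{l!}\d_\xi^lb(t,x,\RE\zeta).$$
Then $\bar\d\tilde b$ and its derivatives in $(t,x)$ are $\cO(y^{10})$. Below, $\lesssim$ allows a factor $Cy^{-10}$, with $\zeta$ in a bounded set. For a function $F(x,\zeta)$ we define
$$\langle b,F\rangle=\frac1\pi\int_\R\int_\C\bar\d\tilde b(t,x,\zeta)\,F(x,\zeta)\,d^2\zeta\,dx .$$
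This vanishes if, for each $x$, $F(x,\cdot)$ is holomorphic near $\supp\tilde b(t,x,\cdot)$. We set $Q_b=\langle b,R\rangle$. As $\rho$ does not depend on $\zeta$, Lemma \ref{lem:law} gives the exact identity
\begin{equation}\label{exact}
\frac{dQ_b}{dt}=\langle\d_tb,R\rangle+\Big\langle\d_xb,\zeta R+\frac g2R^2\Big\rangle+\langle b,S\rangle-\frac{i\eps}2\langle\d_x^2b,R\rangle .
\end{equation}

The equations for $m$ and $r$ can be written
\begin{equation}\label{iter}
m=G(\psi+gRm),\qquad r=G(\sigma m+gRr+gSm).
\end{equation}
Their leading terms are $m_1=G\psi$ and $r_1=G^2\sigma\psi$. Put $R_2=\psi^*m_1$ and $S_2=\psi^*r_1$. The Cauchy--Pompeiu formula $b(\xi)=\frac1\pi\int\bar\d\tilde b(\zeta)(\xi-\zeta)^{-1}d^2\zeta$ yields
\begin{equation}\label{quad}
\langle b,R_2\rangle=A_b,\qquad\langle b,\zeta R_2\rangle=A_{\xi b},\qquad\langle b,S_2\rangle=-A_{\sigma\d_\xi b}.
\end{equation}
By \eqref{iter} and \eqref{mr} with $p=6$,
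\begin{equation}\label{first}
\|m-m_1\|_2+\|r-r_1\|_2\lesssim\omega .
\end{equation}
Consequently, for any Borel set $E\subset\R$,
\begin{equation}\label{crude}
\|R-R_2\|_{L^1(E)}+\|S-S_2\|_{L^1(E)}+g\|R^2\|_{L^1(E)}\lesssim\omega\|\psi\|_{L^2(E)} .
\end{equation}

\subsection{Analysis of the nonlinear terms}
\begin{proof}[Proof of Proposition \ref{prop:transport}]
The bound on $Q_b(0)$ follows from \eqref{A2} and $\|m\|_2\lesssim1$. The last term of \eqref{exact} is $\cO(\eps)$. For the other terms we iterate \eqref{iter} once more. Let
$$R_4=\psi^*G(R_2m_1),\qquad S_4=\psi^*G^2\sigma(R_2m_1)+\psi^*G(R_2r_1+S_2m_1).$$
Then
$$\|R-R_2-gR_4\|_1+\|S-S_2-gS_4\|_1+g\|R^2-R_2^2\|_1\lesssim\omega^2 .$$
Indeed, each remainder is a sum of terms with one factor $g$, one factor estimated in $L^2$ by \eqref{first}, and three factors estimated in $L^6$.

By \eqref{quad}, the quadratic terms give $A_b$ and $A_{\cD b}$. It remains to bound $g\langle b_1,F\rangle$, where $b_1\in\{b,\d_tb,\d_xb\}$ and $F\in\{R_4,\zeta R_4,S_4,R_2^2\}$.

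We first move the outer resolvents in $R_4$ and $S_4$ onto the factor $\psi^*$, by transposition. The commutator of $G$ or $G^2$ with multiplication by $\bar\d\tilde b_1$ has norm $\cO(\eps y^7)$ on $L^2$. This step therefore costs $C\eps\omega\le C(\eps+\omega^2)$. Up to a factor $\zeta$, we are left with sums of pointwise products of four factors. Each factor is a component of $G_\zeta^l\psi$ or of $\overline{G_{\bar\zeta}^{\,l}\psi}$, with $0\le l\le2$. We split all of them according to
$$G_\zeta^l\psi=\Op(b')G_\zeta^l\psi+\Op\big((1-b')(\xi-\zeta)^{-l}\big)\psi ,$$
which is exact for the left quantization. At a given $x$, the second part is holomorphic in $\zeta$ near $\supp\tilde b_1(t,x,\cdot)$, because $b'=1$ near $\supp b_1$. The same holds for the conjugated factors. So the product of the four second parts does not contribute.

Every other product contains a first part. Commuting $\Op(b')$ with the resolvent, we get
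$$\|\Op(b')G^l\psi\|_2\lesssim\|\Op(b')\psi\|_2+\eps .$$
The three remaining factors are $\lesssim\|\psi\|_6$ in $L^6$. These products thus contribute at most $C\omega(\|\Op(b')\psi\|_2+\eps)$, as required.
\end{proof}

\subsection{The Wigner measure}
We use the superposition principle \cite[Lemma 8.1.2 and Theorem 8.2.1]{AGS}. Suppose that probability measures $f(t)$ on $\R^d$ solve $\d_tf+\mathrm{div}(Zf)=0$ on $]0,T[$, with $Z$ Borel and $\iint|Z|^2df\,dt<\infty$. Then $f$ has a narrowly continuous representative on $[0,T]$, which is the family of time marginals of a probability measure on the integral curves of $Z$.

\begin{proof}[Proof of Theorem \ref{thm:outer}]
In the first two steps $T$ is arbitrary.

\textbf{Step (1): The limit equation.} Let $f_1(t)\,dt$ and $f_2(t)\,dt$ be Wigner measures of the two components of $\psi^\eps$, and $f=f_1+f_2$. By \eqref{energy}, $f(t)$ is a probability measure with bounded second moments. By \eqref{mor}, the errors in Proposition \ref{prop:transport} tend to zero in $L^1(0,T)$. Hence
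$$\d_tf+\xi\d_xf+\d_\xi(Ff)=0,\qquad F=\frac{d(f_2-f_1)}{df}\in[-1,1].$$
The superposition principle gives random paths with $\ddot X=F(t,X,\dot X)$. Since $\d_t\rho+\d_xJ=0$, the measures $\rho(t)\,dx$ are weakly equicontinuous in time. This proves (1), and $X(0)=x_0$ by \eqref{A2}.

\textbf{Step (2): The initial velocity.} Fix $\zeta$ with $\IM\zeta>0$. By \eqref{law} and \eqref{mr}, $\int R\,dx$ is Lipschitz in $t$, uniformly in $\eps$. By \eqref{crude}, it differs from $\int\psi^*G\psi\,dx$ by $\cO(\omega)$. Averaging over $[0,s]$ and letting $\eps\to0$, we find
$$\frac1s\int_0^s\!\!\int\frac{df(t)}{\xi-\zeta}\,dt=\int\frac{d\mu(k)}{k-\zeta}+\cO(s).$$
Letting $s\to0$ shows that $\dot X(0)$ has law $\mu$. In particular $\mu$ has mass one.

\textbf{Step (3): The polarization.} Now let $T<T_1$. Let $\chi$ be smooth and nonincreasing, equal to $1$ for $x\le x_0/2$ and to $0$ near $[0,\infty[$. On $\supp\chi$, the matrix $\Pi^-_\delta$ converges to $\mathrm{diag}(1,0)$ in $\mathcal C^1$. By \eqref{transfer} and \eqref{A3}, $\int\chi|\psi_-|^2dx$ converges uniformly in $t$ to
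\begin{equation}\label{pol}
\int_0^t\!\!\int\chi'(x)\,\xi\,df_1(t')\,dt' .
\end{equation}
This limit also equals $\int\chi\,df_1(t)$ for almost every $t$.

Let $s\in[0,T]$ be the largest time such that $f_1$ vanishes on $]0,s[\,\times\{x<0\}$. On this set $F=1$, so almost every path equals $x_0+kt+t^2/2$ until time $\min(s,\tau(k))$. Suppose that $s<T$, and choose $\eta\in\,]0,T-s[$ with $T\eta<|x_0|/2$.

If $\tau(k)\le s$, then \eqref{after} holds and $X\ge0$ on $[s,T]$. If $\tau(k)>s$, then $X(s)\le x_0+s\dot X(s)$. If moreover $\dot X(t)\le0$ at some $t\in[s,s+\eta]$, then $\dot X\le\eta$ on $[s,t]$, so that $X(t)\le x_0+T\eta<x_0/2$.

Thus, for $t\in[s,s+\eta]$, we have $\xi>0$ for $f(t)$-almost every point with $x_0/2\le x<0$. The nonnegative function \eqref{pol} vanishes at $s$ and is nonincreasing on $[s,s+\eta]$, so it vanishes there. As $\chi$ is arbitrary, this contradicts the definition of $s$. Hence $s=T$, which gives (2) and (3).
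\end{proof}

\section{Analysis of the crossing region}

In this section $\alpha>1/2$ and $T<T_0$.

\subsection{Absence of slow waves}
A particle which leaves $x_0$ with an acceleration bounded by one cannot be at rest at $x=0$ before time $T_0$. We turn this fact into an estimate.

\begin{proof}[Proof of Proposition \ref{prop:slow}]
Let $d=|x_0|-T^2/2>0$. Fix an integer $N$ and put $\eta_1=d/(2N+4)$. Let $\theta$ be smooth and nondecreasing, equal to $0$ on $]-\infty,0]$ and to $1$ on $[1/2,\infty[$. For $0\le n\le N$, set
$$b_n=\theta\Big(\frac{x-x_0-t\xi-t^2/2}{\eta_1}-(N+1-n)\Big)\,\theta\big(T+2+n-t-|\xi|\big).$$
These symbols belong to $\mathcal B$ and take values in $[0,1]$. We have $b_{n+1}=1$ near $\supp b_n$, and $b_n(0,x,\xi)=0$ for $x\le x_0+\eta_1$. Moreover $\cD b_n\le0$, since
$$\cD(x-t\xi-t^2/2)=-t(1-\sigma)\le0,\qquad\cD(-t-|\xi|)=-1+\sigma\,\mathrm{sgn}\,\xi\le0 .$$
We use the sharp G\aa rding inequality \cite[Theorem 4.32]{Zworski}: $\RE\Op(b)\ge-C\eps$ if $b\in\mathcal B$ is nonnegative. As $b_n^2\le b_n$, it gives
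$$\RE A_{\cD b_n}\le C\eps,\qquad\|\Op(b_n)\psi\|_2^2\le\RE A_{b_n}+C\eps .$$
Let $I_n=\int_0^T\|\Op(b_n)\psi\|_2^2\,dt$. By \eqref{mor}, the time integral of the error in Proposition \ref{prop:transport}, for the pair $(b_n,b_{n+1})$, is at most $C(\eps+g+\sqrt{gI_{n+1}})$. Since $Q_{b_n}(0)=\cO(\eps)$, the same quantity bounds $\RE Q_{b_n}(t)$ from above. Therefore
$$I_n\le C\big(\eps+g+\sqrt{gI_{n+1}}\big),\qquad I_N\le C .$$
By induction $I_0\le C(\eps+g)^{1-2^{-N}}$. This is $o(h)$ if $N$ is large, because $\alpha>1/2$.

Finally, $b_0=1$ when $|x|+T|\xi|\le d/2$ and $|\xi|\le1$. So $\chi(x)\chi(P)=\chi(x)\chi(P)\Op(b_0)+\cO(\eps)$ on $L^2$ if the support of $\chi$ is small enough.
\end{proof}

\subsection{The rescaled solution}
Let $\Psi(t,z)=\psi(t,hz)$, on which $P$ acts as $-ih\d_z$. Let $E_{z_0}=[0,T]\times[z_0,z_0+1]$. By \eqref{smooth}, $P\Psi$ is bounded in $L^2(E_{z_0})$, uniformly in $z_0\in\R$. With $\chi$ as in Proposition \ref{prop:slow}, the function $(1-\chi(\xi))/\xi$ is in $H^1$, so it is the Fourier transform of an integrable kernel. Hence
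\begin{equation}\label{high}
\sup_{z_0}\|(1-\chi(P/L))\Psi\|_{L^2(E_{z_0})}\le C/L,\qquad L\ge1 .
\end{equation}
Proposition \ref{prop:slow} says that $\chi(hz)\chi(P)\Psi\to0$ in $L^2([0,T]\times\R)$. So, for some $\eta>0$,
\begin{equation}\label{Psibound}
\|\Psi\|_{L^2(E_{z_0})}+\|P\Psi\|_{L^2(E_{z_0})}\le C\qquad\text{for }|z_0|\le\eta/h .
\end{equation}
This proves \eqref{Jbound}.

The family $\Psi$ is locally bounded in $L^2$, and globally $\cO(h^{-1/2})$. Along a subsequence it has a scalar Wigner measure $\nu$ at scale $h$ on $[0,T]\times\R^2$:
$$\iint\Psi^*b(t,z,P)\Psi\,dz\,dt\longrightarrow\int b\,d\nu,\qquad b\in\mathcal C_c^\infty([0,T]\times\R^2).$$
By Proposition \ref{prop:slow}, $\nu$ vanishes near $\xi=0$. We set $\ell(t)=|x_0|+t^2/2=tu(t)$.

\begin{lemma}[Matching]\label{lem:match}
For $0\le t<T$, the measure $\nu$ is carried by $\{t\xi=\ell(t)\}$.
\end{lemma}

\begin{proof}
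Let $\varphi(t,\xi)\in\mathcal C_c^\infty([0,T[\,\times\R)$ be real and supported in $\{t\xi\ne\ell(t)\}$. Choose a cutoff $\chi_1(x)$, equal to $1$ near $0$, such that the support of $b=\varphi\chi_1$ does not meet $\Lambda$ and $x_0\notin\supp\chi_1$. Let $\vartheta(z)$ be real and zero near $+\infty$, with $\vartheta'\in\mathcal C_c^\infty$. We apply \eqref{exact} to $\vartheta(x/h)b$ and integrate over $[0,T]$. The left-hand side is $\cO(\eps)$ by \eqref{A2}. There are three kinds of terms on the right.

By \eqref{quad} and \eqref{crude}, those in which $\vartheta$ is not differentiated add up to
$$\int_0^T\!\!\int\vartheta(x/h)\,\psi^*\Op(\cD b)\psi\,dx\,dt+o(1).$$
The upper limit of the modulus of this quantity is at most $C\big(\int_0^T\!\int_{x\le0}|\cD b|^2df\,dt\big)^{1/2}$. This is zero, since $f\,dt$ is carried by $\Lambda$ in $x\le0$.

The other terms are supported in $E=h\supp\vartheta'$, and $\|\psi\|_{L^2([0,T]\times E)}\le C\sqrt h$ by \eqref{Psibound}. As $\eps=h^2$, those which come from the last term of \eqref{exact} are $\cO(\sqrt h)$.

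There remains $h^{-1}\int_0^T\langle\vartheta'(x/h)b,\zeta R+\frac g2R^2\rangle\,dt$. By \eqref{quad}, \eqref{crude} and \eqref{mor}, it equals
$$\iint\vartheta'(z)\,\Psi^*\varphi(t,P)P\Psi\,dz\,dt+\cO\big(\sqrt{g/h}\big).$$
Since $g/h\to0$, we conclude that $\int\vartheta'(z)\varphi(t,\xi)\,\xi\,d\nu=0$. Here $\vartheta'$ is an arbitrary real test function, and $\nu$ vanishes near $\xi=0$. The lemma follows.
\end{proof}

\subsection{The limit current}
\begin{proof}[End of the proof of Theorem \ref{thm:inner}]
By \eqref{Psibound}, we may assume that $\cN^\eps=\Psi\Psi^*$ and $\cJ^\eps$ converge to matrix-valued measures $\cN^0\ge0$ and $\cJ^0$ on $[0,T[\,\times\R$. For a Hermitian test matrix $B\in\mathcal C_c^\infty([0,T[\,\times\R)$,
$$\iint\tr\big(B(t\cJ^\eps-\ell\cN^\eps)\big)dz\,dt=\RE\iint\Psi^*B\,(tP-\ell)\Psi\,dz\,dt .$$
By \eqref{high} and \eqref{Psibound}, replacing the first $\Psi$ by $\chi(P/L)\Psi$ costs $\cO(1/L)$. We then move $tP-\ell$ onto this factor, at a cost $\cO(h)$. By Lemma \ref{lem:match}, $(tP-\ell)\chi(P/L)\Psi$ tends to zero in $L^2(\supp B)$. Letting $\eps\to0$ and then $L\to\infty$, we obtain
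$$t\cJ^0=\ell(t)\cN^0 .$$
So $\cN^0$ does not charge $t=0$, and $\cJ^0=u(t)\cN^0\ge0$ for $t>0$.

In the variable $z$, equation \eqref{spin} reads $h\d_t\cN^\eps+\d_z\cJ^\eps=-i[H,\cN^\eps]$. In the limit,
$$iu(t)\d_z\cJ^0=[H,\cJ^0]\qquad\text{on }]0,T[\,\times\R .$$
Thus $U_t(z)^*\cJ^0U_t(z)$ is independent of $z$, and has the form $\Theta(t)\,dj(t)\,dz$ with $\Theta\ge0$ of trace one. The measure $j$ is finite by \eqref{Jbound}.

It remains to allow a sharp cutoff in time. For compact intervals $I\subset[0,T[$ and $I'\subset\R$, the Cauchy--Schwarz inequality gives
$$\limsup_{\eps\to0}\iint_{I\times I'}|\cJ^\eps|\le C_{I'}\big(\tr\cN^0(I\times I')\big)^{1/2}.$$
The right-hand side tends to zero when $I$ shrinks to $0$, or to a time which is not an atom of $j$. This completes the proof.
\end{proof}

\section{Transition between the modes}

We now prove Theorem \ref{main}. Fix $T<T_0$ and a subsequence along which Theorems \ref{thm:outer} and \ref{thm:inner} hold. Below, $\vartheta\ge0$ is smooth and $\vartheta'$ has compact support.

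\medskip\noindent
\textbf{Step (1): The total flux.} Apply \eqref{transfer} with $B=\vartheta(x/h)I$, where $\vartheta$ increases from $0$ to $1$. If $t\in\,]0,T[$ is not an atom of $j$, Theorem \ref{thm:inner} and \eqref{A2} give
$$\int\vartheta(x/h)\rho(t,x)\,dx\longrightarrow j(]0,t[).$$
If $\mu(\{\tau=t\})=0$, the left-hand side tends to $\mu(\{\tau<t\})$, by Theorem \ref{thm:outer} and \eqref{after}. Only countably many times are excluded. Hence $j$ is the image of $\mu$ by $\tau$, restricted to $]0,T[$.

\medskip\noindent
\textbf{Step (2): The flux on the ``$-$'' mode.} Let $t\in\,]0,T[$ with $\mu(\{\tau=t\})=0$. By Step (1), it is not an atom of $j$. We define
$$W(z)=\int_{]0,t[}\tr\big(\Pi^-(z)U_s(z)\Theta(s)U_s(z)^*\big)\,dj(s)\ge0 .$$
Since $\Pi^-$ commutes with $H$, the derivative $W'$ is obtained by differentiating $\Pi^-$ only. We have $|\d_z\Pi^-|\le C(1+z^2)^{-1}$, so $W$ has limits at $\pm\infty$.

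By \eqref{transfer} and \eqref{A3},
$$\int\vartheta(x/h)|\psi_-(t)|^2dx=\int_0^t\!\!\int\tr\big((\vartheta\Pi^-)'(z)\,\cJ^\eps\big)\,dz\,ds+o(1).$$
As $\int|\cJ^\eps|\,dz\le C/h$, the region $|z|\ge\eta/h$ contributes $\cO(h)$. By \eqref{Jbound}, the region $L\le|z|\le\eta/h$ contributes $\cO(1/L)$ for large $L$. Theorem \ref{thm:inner} therefore yields
$$\lim_{\eps\to0}\int\vartheta(x/h)|\psi_-(t)|^2dx=\int(\vartheta W)'\,dz=(\vartheta W)(+\infty)-(\vartheta W)(-\infty).$$
Take first $\vartheta$ decreasing from $1$ to $0$. The left-hand side is nonnegative and the right-hand side is $-W(-\infty)$, so $W(-\infty)=0$. For $j$-almost every $s$, Theorem \ref{LZ} then applies to $U_s(z)\phi_0$, for every $\phi_0$ in the range of $\Theta(s)$. Taking now $\vartheta=1$, we obtain
$$\lim_{\eps\to0}\|\psi_-(t)\|_2^2=W(+\infty)=\int_{]0,t[}e^{-\pi c^2/u(s)}\,dj(s).$$
By Step (1) and \eqref{u}, this is point $(1)$ of Theorem \ref{main}.

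\medskip\noindent
\textbf{Step (3): Later times.} Assume $\supp\mu\subset\,]0,\infty[$ and $T_0\le t<T_1$. The support of $\mu$ has a positive minimum, so we can choose $t_1<T_0$ with $t_1>\sup_{\supp\mu}\tau$. By point $(1)$, the stated limit holds at time $t_1$.

We use Theorem \ref{thm:outer} on $[0,t]$. By \eqref{after}, there is $\eta>0$ such that almost every path satisfies $X\ge2\eta$ on $[t_1,t]$. Hence $\|\psi(s)\|_{L^2(x<\eta)}\to0$ for every $s\in[t_1,t]$. Let $\chi$ be smooth, equal to $0$ for $x\le\eta/2$ and to $1$ for $x\ge\eta$. Since $\d_x\Pi_\delta^-=\cO(\delta)$ on $\supp\chi$, identity \eqref{transfer} gives
$$\Big|\frac d{ds}\int\chi|\psi_-(s)|^2dx\Big|\le C\|\psi(s)\|_{L^2(x<\eta)}+C\delta .$$
By dominated convergence, $\|\psi_-(t)\|_2^2-\|\psi_-(t_1)\|_2^2\to0$. This proves point $(2)$. \qed

\end{document}
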